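# Eliminating Word Equations from Sequence Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision procedures for sequences over an infinite domain have so far supported either unrestricted word equations or quantification over positions. We show that the two can be combined. Given a system of word equations and a first-order formula about its variables, one can compute finitely many substitutions that eliminate the equations and preserve satisfiability. The formula may use any quantifier alternation, any element predicates, and nested parametric automata. Disequalities between lengths, sums and multiplicities may be added. Hence word equations preserve the decidability of every first-order fragment that is closed under substitution. Over every decidable element theory, we decide equations together with universal constraints such as sortedness, with straight-line transducer terms, and with permutation goals. We also decide equations together with two-variable logic on data words, and with linear constraints on the lengths of duplicate-free sequences. Over linear integer arithmetic, equations with parametric automata are PSPACE-complete, which answers a question of Jeż, Lin, Markgraf and Rümmer. The elimination extends neither to length equalities nor to deterministic automata with one register.

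## 1 Introduction

Specifications of list-manipulating programs make two kinds of statement. Some describe how lists are cut and joined, and these are word equations. Others relate the elements of lists: a list is sorted, its keys are distinct, or every request in it has a response. These need quantifiers over positions.

Over a finite alphabet the second kind is regular, and word equations with regular constraints are decidable [15] and PSPACE-complete [6]. Jeż, Lin, Markgraf and Rümmer [11] lifted decidability to any decidable element theory. Their regular constraints are parametric automata, which compare each element with finitely many parameters. Their proof identifies all elements that satisfy the same guards, and so reaches a finite alphabet. This identification can destroy sortedness and distinctness. They also proved that register automata, which compare elements with one another, make the theory undecidable. Length constraints, the other natural extension, were recently shown to be undecidable even for strings [9,18].

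**Quantified constraints over sequences.** Without equations, several logics that compare elements are decidable. Examples are the array property fragment [3] and two-variable logic on data words [2,17]. Wang and Appel [19] add concatenation to the array property fragment. The result is undecidable, and they recover decidability by restricting to "tangle-free" formulas. Furia [8] allows arbitrary equations over integer sequences, without quantification over positions. To our knowledge, it was open whether unrestricted equations can be combined with a quantified logic that compares elements.

**Contributions.** Our main result (Theorem 1) eliminates word equations from arbitrary first-order constraints. For equations $E$ and a formula $\varphi$, we compute a finite set $S$ of substitutions, each solving $E$, such that

$$\exists \bar x.\,(E\wedge\varphi)\quad\Longleftrightarrow\quad\bigvee_{\sigma\in S}\ \exists\text{ nonempty }\bar u.\ \varphi[\sigma].$$

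The same set $S$ works for every element structure. The formula $\varphi[\sigma]$ needs no more position variables or quantifier alternations than $\varphi$. The following therefore become decidable together with unrestricted equations.

1. *Universal constraints*, over every decidable element theory (Theorem 2). This fragment contains the equational fragment of [11] and its straight-line fragment with deterministic transducers. It adds sortedness and distinctness as hypotheses or goals, and equality of lengths, sums or multisets as goals.
2. *Two-variable logic* on data words (Corollary 2).
3. *Cardinality constraints* on sets of elements, including length constraints on duplicate-free sequences (Corollary 3).

Universal constraints do not raise the EXPSPACE bound of [11] for equations and automata. For Linear Integer Arithmetic (LIA), whose complexity was left open there, we prove PSPACE-completeness. With universal constraints of bounded arity, the problem over LIA is NEXP-complete (Theorem 3).

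In our logic each position variable belongs to one sequence, so the first fragment is incomparable with [19]. Section 6 shows that this restriction cannot be dropped.

The proof keeps all elements distinct. The defect theorem [14] writes a solution as a *pattern* over boundedly many *blocks*. A composition argument in the style of Feferman and Vaught [7] shows that a formula observes only a regular property of the pattern, uniformly in the blocks. The equations can then be solved on patterns alone. Counting disequalities were introduced for strings by Ciobanu and Zetzsche [5]. Like them, we use the description of solution sets from [4].

**Organization.** Section 2 gives an example and Section 3 defines the constraints. Section 4 proves the elimination theorem, Section 5 derives the decision procedures, and Section 6 treats undecidable extensions. Proofs omitted from the main text are in the appendix.

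## 2 Motivating Example

A queue holds the sequence $x$. During one cycle of a protocol, $y$ is enqueued and $z$ is dequeued, after which the queue holds $x$ again. This is the equation

$$x\cdot y=z\cdot x,$$

which is not straight-line. We may wish to prove the following.

- The sequence $y$ is a permutation of $z$.
- If $x$ is nonempty and the timestamps in $xy$ are nondecreasing, then all timestamps in $y$ are equal.
- If $z$ is nonempty and every request in $z$ has a response with the same identifier in $z$, then every request in $x$ has such a response in $y$.

The negation of the first claim says that some element occurs a different number of times in $y$ and in $z$. This is a counting disequality. The second claim has the universal hypothesis $\forall i,j\in xy.\ (i<j\to (xy)[i]\le (xy)[j])$. The third alternates quantifiers but uses only two position variables.

Apart from $y=z=\varepsilon$, the solutions of the equation are

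$$z=uv,\qquad y=vu,\qquad x=(uv)^k u.$$

Here $u$ and $v$ are the blocks. Two positions lie in at most two blocks. So for any fixed $u$ and $v$, the second claim has the same truth value for all $k\ge1$, and it suffices to try $k=0$ and $k=1$.

General equations have no such parametric description [10]. We show that finitely many patterns suffice nonetheless, and that they can be computed.

## 3 Models

Fix a structure $\mathfrak S$ with equality and nonempty domain $D$. Its quantifier-free theory $T$ is the *element theory*. We use sequence variables $x,y,z$ ranging over $D^*$, element variables $e$ ranging over $D$, and position variables $i,j$. A position variable is declared by $i\in x$ and ranges over the positions of $x$. We write $\mu$ for an assignment to sequence variables and $\pi$ for an assignment to element variables.

**First-order constraints.** The atoms are

- atomic formulas of $\mathfrak S$ in entries $x[i]$ and element variables;
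- $\mathrm{first}(i)$ and $\mathrm{last}(i)$;
- $i<j$, $i=j$ and $\mathrm{succ}(i,j)$, for positions of the same sequence.

*Formulas* are built from atoms by Boolean connectives and three kinds of quantifier.

- *Position quantifiers* are $\exists i\in x$ and $\forall i\in x$.
- An *automaton quantifier* (cf. [1]) has the form $\mathcal A\,i\in x.(\psi_1,\dots,\psi_m)$, where $\mathcal A$ is an NFA over $\{0,1\}^m$. It holds if $\mathcal A$ accepts the string of truth vectors of $\psi_1,\dots,\psi_m$ at the successive positions $i$ of $x$.
- An *element quantifier* has the form $Q\,e.(\psi_1,\dots,\psi_m)$, where $Q$ is any $m$-ary relation on subsets of $D$. It holds if $Q$ relates the sets $\{e:\psi_l\}$. This includes $\exists e$, $\forall e$ and comparisons of cardinalities.

A formula used as a constraint has no free position variables. A *regular constraint* is an automaton quantifier whose $\psi_l$ are *guards*, that is, quantifier-free $\mathfrak S$-formulas in $x[i]$ and element variables. These are the parametric automata of [11]. As there, we represent them with guards on the transitions.

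**Equational constraints.** An equation is $L=R$, where $L$ and $R$ are words over the sequence variables. A singleton $[e]$ in an equation abbreviates a fresh variable, constrained to have exactly one entry, equal to $e$. Constants are treated likewise. A negated equation $L\ne R$ is equivalent, with fresh variables, to

$$(L=z[e]x\ \wedge\ R=z[e']y\ \wedge\ e\ne e')\ \vee\ L=R[e]z\ \vee\ R=L[e]z .$$

So it suffices to consider conjunctions of equations without constants.

**Counting disequalities.** A *sum* has the form $\sum_{i\in x:\,\psi(i)} f(x[i],\bar e)$. Here $\psi$ is a formula whose only free position variable is $i$, and the *weight* $f$ is any real-valued function. A *counting disequality* is $s_1+\dots+s_l\neq f_0(\bar e)$ for sums $s_1,\dots,s_l$. Examples are $|x|\ne|y|$ and "$e$ occurs a different number of times in $x$ and in $y$".

**Transducers and substitutions.** A *transducer* has finitely many states, one of them initial, and finitely many guards. The current state and the truth values of the guards on the current element determine a transition. The transition gives the next state and outputs a list of $\mathfrak S$-terms in the current element and $\bar e$. Map and filter are examples. *Terms* are given by $t::=x\mid t\cdot t\mid\mathcal T(t)$, for transducers $\mathcal T$. They may replace sequence variables in formulas and sums. Transducers may not occur in equations.

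Let $V=\{x_1,\dots,x_n\}$ be the sequence variables and let $U=\{u_1,\dots,u_n\}$ be fresh ones. A *pattern* is a substitution $\sigma:V\to U^*$. A *block assignment* is a map $\theta:U\to D^+$. Both extend to morphisms, and their composition $\theta\sigma$ is an assignment to $V$.

**Lemma 1.**

(a) *From $\varphi$ and $\sigma$ one can compute a formula $\varphi[\sigma]$ such that $\theta,\pi\models\varphi[\sigma]$ iff $\theta\sigma,\pi\models\varphi$, for all block assignments $\theta$ and all $\pi$. Each quantifier is replaced by a positive Boolean combination of quantifiers of the same kind, binding the same variable.*

(b) *Terms can be effectively removed from formulas and counting disequalities.*

## 4 Solving Equational and First-Order Constraints

### Prelude: test sets for strings

Regard $U$ as a finite alphabet and put $\Sigma=U\cup\{\#\}$. Encode a pattern as the word $w_\sigma=\sigma(x_1)\#\cdots\#\sigma(x_n)$. The pattern *solves* $E$ if $\sigma(L)=\sigma(R)$ for every equation $L=R$ of $E$.

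**Proposition 1 (Ciobanu, Diekert and Elder [4, Theorem 4 and Corollary 5]).** *From $E$ one can compute an alphabet $C\supseteq\Sigma$, a word $w_0\in C^*$, and an NFA $\mathcal R$ labelled by endomorphisms of $C^*$, such that*

$$\{w_\sigma:\sigma\text{ solves }E\}=\{h_1\circ\dots\circ h_l(w_0):\mathcal R\text{ accepts }h_1\cdots h_l\}\cap\Sigma^* .$$

The statement in [4] concerns one equation and reduced words over an alphabet with formal inverses. Systems reduce to one equation by the standard pairing, and intersecting with $\Sigma^*$ selects the solutions over $U$.

Let $\eta:\Sigma^*\to M$ be a morphism to a finite monoid. The *context* of the displayed position in $w=w'aw''$ is the triple $(\eta(w'),a,\eta(w''))$. Let $\kappa(w)\in\mathbb N^{M\times\Sigma\times M}$ count the positions of $w$ with each context.

**Lemma 2.** *From $E$, $\eta$ and $r\ge0$ one can compute a finite set $S$ of patterns solving $E$, with the following property. Suppose that $\sigma$ solves $E$, and that $P$ is a real polynomial of degree at most $r$ with $P(\kappa(w_\sigma))\ne0$. Then some $\sigma'\in S$ satisfies $\eta(w_{\sigma'})=\eta(w_\sigma)$ and $P(\kappa(w_{\sigma'}))\ne0$.*

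*Proof.* We follow the computation of polynomial invariants of affine programs in [16]. Adjoin a new zero to $M$, and extend $\eta$ and $\kappa$ to $C^*$ by sending the letters outside $\Sigma$ to zero. For an endomorphism $g$ put

$$\lambda_g=(\eta(g(c)))_{c\in C},\qquad v_g=(\kappa(g(c)))_{c\in C}.$$

Let $\nu_g$ be the vector of all monomials of degree at most $r$ in the entries of $v_g$, including the monomial $1$.

The vector $\kappa(ww')$ is linear in $(\kappa(w),\kappa(w'))$, with coefficients determined by $\eta(w)$ and $\eta(w')$. Hence $\lambda_g$ and $h$ determine $\lambda_{g\circ h}$, as well as a linear map taking $v_g$ to $v_{g\circ h}$. They therefore also determine a linear map taking $\nu_g$ to $\nu_{g\circ h}$.

Consider a path of $\mathcal R$ from an initial state to a state $q$, whose labels compose to $g$. Call $(q,\lambda_g)$ its *control* and $\nu_g$ its *vector*. Explore paths with a worklist, starting from the empty ones. Keep a path if its vector is outside the rational span of the vectors already kept for its control. When a path is kept, add all its one-step extensions to the worklist. There are finitely many controls and the dimension is finite, so this terminates.

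The vector of every path lies in the span of the kept vectors with the same control. This follows by induction on its length: a transition acts by the same linear map on all paths with a given control, and all extensions of kept paths were examined.

Let $S$ consist of the patterns encoded by $g(w_0)$, for the kept accepting paths with $\eta(g(w_0))\neq0$. Given $\sigma$ and $P$, take an accepting path with $g(w_0)=w_\sigma$. All paths with the same control are accepting and give the same value $\eta(g(w_0))$. On these paths, $P(\kappa(g(w_0)))$ is one fixed linear function of $\nu_g$. It is nonzero on the chosen path, so it is nonzero on a kept one. ∎

### Reduction to patterns

The first step is a form of the defect theorem [14]. It holds for infinite $D$ with the usual proof.

**Lemma 3.** *Every solution $\mu:V\to D^*$ of $E$ equals $\theta\sigma$ for a block assignment $\theta$ and a pattern $\sigma$ solving $E$.*

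*Proof.* Let $B$ be the set of nonempty values of $\mu$. While $B$ contains sequences $v$ and $vv'$ with $v'\ne\varepsilon$, replace $vv'$ by $v'$. The total length decreases, $|B|$ stays at most $n$, and all values of $\mu$ stay in $B^*$. At the end $B$ is a prefix code, so factorizations over $B$ are unique.

Let $\theta$ map $|B|$ letters of $U$ bijectively to $B$, and the remaining letters to arbitrary nonempty sequences. Let $\sigma(x)$ be the factorization of $\mu(x)$. By uniqueness, $\mu(L)=\mu(R)$ implies $\sigma(L)=\sigma(R)$. ∎

The second step bounds what a formula can observe about a pattern. The bound must be independent of the blocks, since they are unknown and arbitrarily long.

A position of $\theta\sigma(x)$ is a pair $(p,o)$. Here $p$ is a position of $w_\sigma$ inside $\sigma(x)$, carrying some letter $u$, and $1\le o\le|\theta(u)|$ is an *offset*. A *marked pattern* $(\sigma,\bar p)$ for $\varphi$ chooses such a $p$ for each free position variable of $\varphi$.

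**Lemma 4.** *For every formula $\varphi$ one can compute a finite set $\Theta(\varphi)$ of monadic second-order (MSO) formulas about $(w_\sigma,\bar p)$, including the tests for the letters at $\bar p$, with the following property. If $(\sigma,\bar p)$ and $(\sigma',\bar p')$ satisfy the same members of $\Theta(\varphi)$, then for all $\mathfrak S$, $\theta$, $\pi$ and all offsets $\bar o$,*

$$\theta\sigma,\pi,(\bar p,\bar o)\models\varphi\quad\Longleftrightarrow\quad\theta\sigma',\pi,(\bar p',\bar o)\models\varphi .$$

*Proof.* We use induction on $\varphi$, always including the letter tests.

*Atoms.* Record order, equality, successor, first and last for $\bar p$ within each $\sigma(x)$. These determine the atoms, as follows.

- The entry at $(p,o)$ is determined by the letter at $p$ and by $o$.
- Positions $(p,o)$ are ordered lexicographically.
- The position $(p',o')$ succeeds $(p,o)$ iff either $p'=p$ and $o'=o+1$, or $p'=p+1$, $o$ ends its block and $o'=1$.
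- The position $(p,o)$ is first iff $p$ and $o$ are both first, and similarly for last.

The last two items use that blocks are nonempty.

*Boolean connectives and element quantifiers.* Take the union of the sets for the subformulas. For $Q\,e$, apply the induction hypothesis to every value of $e$. Each subformula then defines the same subset of $D$ on both sides.

*Automaton quantifiers.* Position quantifiers are a special case of these. Let $\varphi=\mathcal A\,i\in x.(\psi_1,\dots,\psi_m)$. Let $\Theta'$ consist of all members of the sets $\Theta(\psi_l)$ and the letter tests for $\bar p,p$, where $p$ corresponds to $i$. The *type* $\tau_p$ of a position $p$ of $\sigma(x)$ is the set of members of $\Theta'$ true of $(w_\sigma,\bar p,p)$.

Let $g$ be any function from subsets of $\Theta'$ to binary relations on the states of $\mathcal A$. Let $\xi_g(\bar p)$ say that the product of the relations $g(\tau_p)$, taken from left to right over $\sigma(x)$, relates an initial state to a final state. This is a regular condition on MSO-definable labels, so it is effectively an MSO formula. There are finitely many functions $g$, and we put every $\xi_g$ into $\Theta(\varphi)$.

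Now take two marked patterns that agree on $\Theta(\varphi)$, and fix $\theta,\pi,\bar o$. Positions of the same type, in either pattern, carry the same letter $u$. By the induction hypothesis, they also produce the same string of truth vectors of $\psi_1,\dots,\psi_m$ along $\theta(u)$. Let $g(\tau)$ be the transition relation of $\mathcal A$ on this string. Choose $g$ arbitrarily on types that do not occur. In both patterns, $\varphi$ holds exactly when $\xi_g$ does. ∎

**Theorem 1 (Elimination).** *Let $E$ be a system of equations, $\varphi$ a formula, and $N$ a conjunction of counting disequalities. One can compute a finite set $S$ of patterns solving $E$ such that, for every $\mathfrak S$, every interpretation of the weights and every $\pi$, the following are equivalent:*

1. *some $\mu:V\to D^*$ satisfies $E\wedge\varphi\wedge N$;*
2. *for some $\sigma\in S$ and some block assignment $\theta$, the assignment $\theta\sigma$ satisfies $\varphi\wedge N$.*

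*Proof.* Consider the sentences in $\Theta(\varphi)$, the unary formulas in $\Theta(\psi)$ for each $\psi(i)$ in a sum of $N$, and the unary formulas "$p$ lies in $\sigma(x)$". By Büchi's theorem we can compute a morphism $\eta$ to a finite monoid such that $\eta(w)$ determines these sentences, and the context of a position determines these unary formulas. Let $r$ be the number of disequalities in $N$, and take $S$ from Lemma 2.

If $\sigma$ solves $E$, then so does $\theta\sigma$. Hence (2) implies (1).

Assume (1), and write $\mu=\theta\sigma$ by Lemma 3. Keep $\theta$ and $\pi$ fixed, and let the pattern $\sigma'$ vary. By Lemma 4, the contribution of one occurrence of a block to a sum of $N$ depends only on its context in $w_{\sigma'}$. So the difference between the two sides of the $j$-th disequality is $d_j(\kappa(w_{\sigma'}))$, for an affine function $d_j$.

The polynomial $P=d_1\cdots d_r$ has degree at most $r$ and is nonzero at $\kappa(w_\sigma)$. (For $r=0$ it is the constant $1$.) Lemma 2 gives $\sigma'\in S$ with $P(\kappa(w_{\sigma'}))\ne0$ and $\eta(w_{\sigma'})=\eta(w_\sigma)$. The first condition says that $\theta\sigma'$ satisfies $N$. The second implies, by Lemma 4, that $\theta\sigma'$ satisfies $\varphi$. ∎

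**Corollary 1.** *Let $\mathcal F$ be a class of formulas closed under $\varphi\mapsto\varphi[\sigma]\wedge\bigwedge_{u\in U}u\ne\varepsilon$. If satisfiability of $\mathcal F$ over $\mathfrak S$ is decidable, then so is satisfiability of $E\wedge\varphi$, for arbitrary equations $E$ and $\varphi\in\mathcal F$.*

## 5 Algorithms for Decidable Fragments

### Universal constraints

A *universal constraint* of *arity* $k\ge0$ is $\forall i_1\in t_1\cdots\forall i_k\in t_k.\,\psi$. Here the $t_l$ are terms, and $\psi$ is a Boolean combination of element atoms and atoms $i<j$ and $i=j$. A *universal system* is a conjunction of

- equations;
- regular and universal constraints on terms;
- counting disequalities on terms, in which each summation condition is a guard and each weight is an integer constant. Over linear integer or real arithmetic, a weight may be any arithmetic term.

The negation of a regular constraint is regular. To negate a universal constraint, guess the order of the witnessing positions and name their entries by fresh element variables. Then assert $\neg\psi$ for these variables, and use regular constraints to say that they occur in the guessed order. Thus every constraint other than a counting disequality may occur with either polarity.

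Theorem 1 leaves only the blocks to be found, and the next lemma bounds them. It allows blocks to be empty.

**Lemma 5.** *For each universal system one can compute a bound $b$ with the following property. If $\sigma$ solves the equations and $\theta\sigma,\pi$ is a solution of the system, then so is $\theta'\sigma,\pi$ for some $\theta':U\to D^{<b}$. Without transducers, $b$ is singly exponential.*

*Proof.* Fix $\pi$. We attach to each occurrence of a subterm a *reader*, which is a complete deterministic finite-state automaton over $D$.

- A term in a regular constraint gets the determinization of the automaton. Other top-level terms get a one-state reader.
- Both factors of a concatenation inherit its reader.
- If $\mathcal T(t)$ has reader $\mathcal B$, then $t$ gets the product that runs $\mathcal T$ and feeds its output to $\mathcal B$.

Let $\rho(v)$ be the tuple of state transformations that $v\in D^*$ induces in all readers. The number of values of $\rho$ has a computable bound $m$, independent of $\pi$. Without transducers, $\rho(v)$ is determined by the transition relations of the given automata, so $m$ is singly exponential. Let $r$ be the number of counting disequalities, and put $b=(r+1)m$.

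Suppose $|\theta(u)|\ge b$. Then $r+2$ prefixes of $\theta(u)$ have the same value under $\rho$. So we can write $\theta(u)=v_0v_1\cdots v_{r+1}v'$, where $v_1,\dots,v_{r+1}$ are nonempty and $\rho(v_0\cdots v_j)$ is independent of $j$. For $j\geq1$, give the factor $v_j$ colour $j$ in every copy of $\theta(u)$. For $J\subseteq\{1,\dots,r+1\}$, let $\theta_J$ delete the factors with colours in $J$.

We claim that the value of each subterm under $\theta\sigma$ has disjoint coloured factors such that

1. from any starting state, its reader is in the same state before and after each coloured factor;
2. its value under $\theta_J\sigma$ arises by deleting the factors with colours in $J$.

For variables this follows from the choice of the $v_j$, and for concatenations it is immediate. For $\mathcal T(t)$, give the output produced on a coloured factor the colour of that factor. Property 1 for the product reader gives property 1 for $\mathcal B$. It also shows that deleting coloured factors leaves the rest of the run of $\mathcal T$ unchanged, which gives property 2.

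Every $\theta_J\sigma$ satisfies the equations, because $\sigma$ does. It satisfies the regular constraints by properties 1 and 2. It satisfies the universal constraints because they are preserved under taking subsequences.

It remains to preserve the disequalities. By property 2, the difference between the two sides of each is affine in the indicator vector $\beta\in\{0,1\}^{r+1}$ of $J$. The product $P(\beta)$ of these differences has degree at most $r$, so each of its monomials misses a variable. Hence

$$\sum_{\beta}(-1)^{\beta_1+\dots+\beta_{r+1}}P(\beta)=0 .$$

Since $P(0)\ne0$, we have $P(\beta)\ne0$ for some $\beta\neq0$. The corresponding $\theta_J$ gives a solution with a shorter block. Repeat until all blocks are shorter than $b$. ∎

**Theorem 2.** *If $T$ is decidable, then satisfiability of universal systems is decidable.*

*Proof.* Remove terms by Lemma 1 and compute $S$ by Theorem 1. By Lemma 5, the system is satisfiable iff it has a solution $\theta\sigma$ with $\sigma\in S$ and all blocks shorter than $b$. Enumerate $\sigma$ and the block lengths, and introduce an element variable for each entry of each block. Position and automaton quantifiers now expand to finite Boolean combinations. Sums expand by case distinction on their conditions. The result is a quantifier-free formula of $T$. ∎

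**Theorem 3.** *Consider universal systems without transducers and counting disequalities.*

1. *If $T$ is in PSPACE, then satisfiability is in EXPSPACE.*
2. *Over LIA with arity at most $k$, for any fixed $k\ge2$, it is NEXP-complete.*
3. *Over LIA with arity at most $1$, it is PSPACE-complete.*

Item 1 is optimal for some $T$, by the lower bound of [11] for parametric automata. Item 3 covers exactly the equational, element and regular constraints of [11].

### Two-variable logic

Let $\Lambda$ be a finite set of labels. A *two-variable formula* uses only two names for position variables, which may be requantified freely. It has no automaton or element quantifiers, but it may have free element variables.

**Corollary 2.** *Satisfiability of arbitrary equations together with a two-variable formula is decidable in the following cases.*

1. *The domain is $\Lambda\times\mathbb N$, with label tests and equality of second components. Regular constraints may be added.*
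2. *The domain is $\Lambda\times\mathbb Q$, with label tests and the order on second components, and the formula does not use $\mathrm{succ}$.*

### Cardinality constraints

Let $\mathrm{set}(x)$ be the set of entries of $x$. A *cardinality constraint* is an integer linear inequality between the sizes of sets built from the sets $\mathrm{set}(x)$ and $\{e\}$ by union, intersection and difference.

**Corollary 3.** *Over an infinite domain with equality, satisfiability is decidable for Boolean combinations of equations, cardinality constraints and assertions "$x$ is duplicate-free". In particular, arbitrary linear length constraints may be imposed on duplicate-free variables.*

*Proof.* Singletons can be defined by these constraints, so negated equations can be removed. Cardinality constraints are element quantifiers, so Theorem 1 applies.

After substitution, $\mathrm{set}(\sigma(x))$ is the union of the sets $\mathrm{set}(u)$ for the letters $u$ of $\sigma(x)$. The sequence is duplicate-free iff $\sigma(x)$ repeats no letter and its blocks are duplicate-free and pairwise disjoint. Every nonempty finite set is the set of entries of a duplicate-free sequence, and also of a sequence with duplicates. So we may guess which blocks are duplicate-free. What remains is a Presburger formula in the sizes of the Venn regions of the sets $\mathrm{set}(u)$ and $\{e\}$, as in [13]. ∎

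## 6 Extensions and Undecidability

### Length constraints

Gambhir [9] proves that conjunctions of word equations and length equalities are undecidable over two letters. So if $|D|\ge2$, Theorem 2 fails when counting equalities or inequalities are allowed in place of disequalities. For the same reason, universal position variables cannot be shared between sequences: the formula $\forall i.\,(i\in x\leftrightarrow i\in y)$ would express $|x|=|y|$.

### Undecidability with one register

Automaton quantifiers cannot be given data memory. We sharpen the undecidability theorem of [11], using its idea of following a value through successive copies of a sequence. Our automata may compare the current element with their register and with constants.

**Theorem 4.** *Over an infinite domain with equality, satisfiability of equations with constraints from a fixed finite set of deterministic one-register automata is undecidable.*

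*Proof.* Fix three constants $a,b,c$, called markers. For a marker $m$, an *$m$-segment* is a maximal marker-free factor directly after an occurrence of $m$.

The automaton $\mathcal A_m$ selects one position in each $m$-segment. In the first segment it selects the first position. In each later segment it selects the first occurrence of the register value, and rejects if there is none. After a selection, it stores the next element of the segment, if there is one. It accepts iff the selected position is last in the final $m$-segment, and in no earlier one.

Suppose the input has exactly $k$ $m$-segments, all equal to a nonempty sequence $X$. If $X$ is duplicate-free, the selected positions are $1,2,\dots$, so $\mathcal A_m$ accepts iff $k=|X|$. Otherwise, let $j$ be the first position of $X$ that repeats an earlier value. All selected positions are then below $j$, and $\mathcal A_m$ rejects.

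Constrain $X,Y,Z$ to be nonempty and marker-free, which needs no register. With fresh variables $P,P',Q,Q'$, impose

$$P=aXcZ,\quad PP'=P'P,\quad Q=P'bY,\quad QQ'=Q'Q,\quad \mathcal A_a(P'),\quad\mathcal A_b(Q'),\quad\mathcal A_c(Q').$$

The sequence $P$ contains $a$ exactly once and $Q$ contains $b$ exactly once, so both are primitive. Thus the commutation equations say that $P'=P^k$ and $Q'=Q^l$ for some $k,l$. The automata then say that $X,Y,Z$ are duplicate-free, $k=|X|$, $l=|Y|$ and $kl=|Z|$. So the constraints define $|X|\cdot|Y|=|Z|$ on duplicate-free sequences.

Taking $Y$ to be a singleton defines equality of lengths. To define $|X|+|Y|=|Z|$, require $Z'=X'Y'$ for fresh duplicate-free $X',Y',Z'$ of the respective lengths. This is possible because $D$ is infinite. We have encoded Hilbert's tenth problem over the positive integers. ∎

## 7 Conclusion and Future Work

Word equations can be eliminated from all first-order sequence constraints, uniformly in the element structure. Any decision procedure for a substitution-closed fragment therefore extends to unrestricted equations.

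The general reduction passes through MSO, and we give no elementary bound for it. Theorem 3 shows that much better bounds hold for particular fragments. The exact complexity with counting disequalities is open, and we have not implemented the procedures. Our results do not settle whether plain word equations are in NP.

# Appendix

## A Proofs of Section 3

*Proof of Lemma 1.* (a) Translate recursively, recording for each free variable $i\in x$ an index $p_i$ into $\sigma(x)$. In the translation, $i$ ranges over the block named by the letter $\sigma(x)_{p_i}$, and $x[i]$ becomes an entry of that block.

- If $p_i=p_j$, the atoms $i<j$, $i=j$ and $\mathrm{succ}(i,j)$ are unchanged.
- If $p_i\ne p_j$, the first two become truth values. The atom $\mathrm{succ}(i,j)$ becomes $\mathrm{last}(i)\wedge\mathrm{first}(j)$ if $p_j=p_i+1$, and false otherwise.
- The atom $\mathrm{first}(i)$ is unchanged if $p_i=1$, and is false otherwise. The atom $\mathrm{last}(i)$ is symmetric.
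- A position quantifier becomes the disjunction or conjunction, over all $p_i$, of the same quantifier on the block.
- An automaton quantifier becomes a disjunction over state sequences $q_0,\dots,q_{|\sigma(x)|}$ from an initial to a final state. Each disjunct asserts, by one automaton quantifier for each $p$, that block $p$ leads from $q_{p-1}$ to $q_p$.
- Connectives and element quantifiers commute with the translation.

(b) First express $\mathrm{succ}$, $\mathrm{first}$ and $\mathrm{last}$ by $<$. Name the subterms by fresh variables and eliminate these from the outside in. Concatenation is handled as in (a), where nonemptiness was needed only for the three atoms just removed. A sum over a concatenation splits into two sums.

Now let $y=\mathcal T(x)$. The statement $\mathrm{run}_\delta(i)$, that $\mathcal T$ takes transition $\delta$ at $i\in x$, is an automaton quantifier over $j\in x$, applied to $j=i$ and the guards of $\mathcal T$. The positions of $y$ are the triples $(i,\delta,k)$ such that $\mathrm{run}_\delta(i)$ holds and $k$ indexes an output term of $\delta$. They are ordered lexicographically by $(i,k)$. The entry at $(i,\delta,k)$ is that output term, evaluated at $x[i]$.

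Record $(\delta,k)$ during the translation. Position quantifiers and sums over $y$ split according to $(\delta,k)$ and are relativized to $\mathrm{run}_\delta$. An automaton quantifier over $y$ becomes one over $x$. It reads the truth values of all $\mathrm{run}_\delta(i)$ and of the translated subformulas for all $(\delta,k)$, and simulates the old automaton on the whole output of $\delta$ in one step. ∎

## B Proofs of Section 5

*Proof of Theorem 3.* Let $s$ be the input size and $k\geq1$ a bound on the arity. By adding equations, assume that all terms are variables. By Lemmas 3 and 5, we may look for a solution $\theta\sigma$ in which $\sigma$ solves the equations and all blocks have at most exponential length.

*Upper bounds in items 1 and 2.* Guess the block lengths and introduce an element variable for each entry. Guess the truth values of all instances of the element atoms of the input on these variables. There are exponentially many instances. Their consistency is one satisfiability test in $T$, of exponential size.

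It remains to find $\sigma$. Each regular constraint is now an NFA over $U$ with the original states. For each $x$, guess the set $K_x$ of subsequences of $\sigma(x)$ of length at most $k$. A violation of a universal constraint involves at most $k$ block occurrences. So these constraints hold in $\theta\sigma$ iff they hold in $\theta\sigma'$ for every $\sigma'$ with $\sigma'(x)\in K_x$ for all $x$. This can be checked in exponential time from the guessed truth values.

Each set $K_x$ is enforced by $s^{O(k)}$ automata with at most $k+1$ states, one for each word that must or must not be a subsequence. We obtain word equations with regular constraints of total size $s^{O(k)}$, which are decidable in space $s^{O(k)}$ [6]. This proves item 1. For fixed $k$ the last step takes polynomial space. Quantifier-free LIA is in NP, so item 2 is in NEXP.

*Lower bound in item 2.* We reduce from tiling a $W\times W$ square, where $W=2^n$, with tiles $0,\dots,K-1$ and with the first $n$ tiles prescribed. Let $P\ge W^2$ be the product of the first $2n$ primes. Regular constraints of polynomial size say that $|x|$ is a positive multiple of each of these primes.

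The integer $tP+c$, with $0\le t<K$ and $0\le c<P$, encodes tile $t$ on cell $c$. Both components are accessible by case distinction on $t$. Universal constraints say that every entry is such a code and that distinct positions encode distinct cells. Hence $|x|=P$, and every cell has exactly one tile.

Cells $c,c'<W^2$ are horizontal neighbours if $c'=c+1$ and $W\nmid c'$. They are vertical neighbours if $c'=c+W$. The tiling conditions are therefore universal constraints of arity at most two.

*Item 3.* Hardness follows from automata intersection [12]. For the upper bound, note that universal constraints of arity one are regular. We take the atoms of LIA to be linear inequalities and congruences, with coefficients in binary. Let $m$ be the product of all moduli.

We first bound $\pi$. An inequality with a nonzero coefficient on the current element $c$ is equivalent to $c\ge h$ or $c<h$, for an integer *threshold* $h$. This threshold is defined from $\bar e$ by two linear inequalities. Include $0$ as an extra threshold. Given a solution, record

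- the truth values of the atoms that do not depend on $c$;
- the residues modulo $m$ of the element variables and thresholds;
- all differences of thresholds, truncated to $[-m,m]$.

This record determines the order of the thresholds and the residues occurring in each interval between them. So it determines which truth vectors of atoms are realized by some $c$. Each such vector is realized within distance $m$ of a threshold.

The record is a satisfiable integer linear system of polynomial size. It therefore has a solution $\pi'$ with polynomially many bits. Replace every entry by a representative with polynomially many bits, whose truth vector under $\pi'$ is that of the entry under $\pi$. This letter-to-letter morphism preserves the equations and the regular constraints. By Lemma 3, the new solution has the form $\theta\sigma$.

The algorithm guesses $\pi'$ and checks the constraints of arity zero. It guesses each of the $n$ blocks entry by entry, storing only the transition relations induced in the automata. It then solves the resulting word equations over $U$, whose regular constraints have polynomial size, by [6]. All steps take polynomial space. ∎

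*Proof of Corollary 2.* Singletons are definable with two variables. By Theorem 1 and Lemma 1, it suffices to decide two-variable formulas over nonempty $u_1,\dots,u_n$. In case 1 these come with a Boolean combination of regular constraints.

Concatenate the blocks into one data word, and append one position for each free element variable. Extend the finite label of each position by the name of its block or variable, and by the comparison of its data value with that of each element variable. Two-variable sentences express that the word has this shape and that the labels are correct.

Relativize the quantifiers to the block labels, and express $\mathrm{first}$ and $\mathrm{last}$ by $<$. Atoms that compare an entry with an element variable become label tests. Atoms on element variables alone become sentences about the appended positions. In case 1, regular constraints become regular properties of the label string. We express these by adding runs to the labels and checking them with $\mathrm{succ}$.

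Finite satisfiability of two-variable logic is decidable on data words with position order, position successor and data equality [2]. It is also decidable on data words with position order and data order [17]. These results give cases 1 and 2 respectively. ∎
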